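\documentclass[journal,final]{IEEEtran}

\usepackage{amsfonts,amssymb,cite}
\usepackage[cmex10]{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\eltwo}[1]{\left\|#1\right\|_2}
\newcommand{\elinf}[1]{\left\|#1\right\|_\infty}
\newcommand{\G}{\Gamma}
\newcommand{\Gd}{\Gamma_{\dagger}}
\newcommand{\adag}{a^{\dagger}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Short Proofs of the Active-Set Bounds for a Dynamical System for Sparse Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the analysis of the Locally Competitive Algorithm (LCA), a system of differential equations that performs $\ell_1$-minimization. Balavoine, Rozell and Romberg proved in two theorems that, under a restricted isometry assumption, the output of the LCA is sparse at every instant. Their estimate of its convergence time rests on these theorems. The existing proofs follow the trajectory from one threshold crossing to the next, and control the recovery error and the internal states in a joint induction.

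We prove both theorems, with the original hypotheses and constants, without this induction. The bound on the number of active nodes comes down to the sign of one derivative at one instant. It needs no estimate of the recovery error, and holds under weaker assumptions than before. The theorem that confines the active nodes to the true support follows from two scalar differential inequalities and the uniqueness of solutions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{I}{n} Compressed Sensing (CS), a signal $\adag\in\R^N$ with few non-zero entries is observed through an $M\times N$ matrix $\Phi$ with far fewer rows than columns. Acquiring the measurements $y\in\R^M$ is cheap, and most of the effort goes into reconstruction, typically by means of the program
\begin{equation}
\min_{a}\ \frac12\eltwo{y-\Phi a}^2+\lambda\|a\|_1 .
\label{eq:l1}
\end{equation}

The Locally Competitive Algorithm (LCA) of Rozell et al.~\cite{rozell} solves \eqref{eq:l1} with a network of thresholding nodes that evolve in continuous time. Its speed is governed by the conditioning of the columns of $\Phi$ whose nodes are active along the way~\cite{brr12}. For CS matrices, small sets of columns are well conditioned, so the question is whether the active set stays small. The two main theorems of Balavoine, Rozell and Romberg~\cite{brr13} answer it. One gives conditions under which only nodes in the support of $\adag$ become active. The other, which applies with many fewer measurements, gives conditions under which at most $q$ nodes are active at any time.

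The contribution of this paper is a simpler proof of both theorems. In~\cite{brr13}, and in its sequel~\cite{brr15}, a small active set is used to bound the error $\|a(t)-\adag\|_2$, and this bound is used in turn to keep the active set small. An induction over the changes of the active set closes the loop. We show that the loop can be avoided. For the bound on the number of active nodes, the error plays no role. For the support theorem, the error can be bounded beforehand in a system whose output has the right support by construction. Apart from elementary calculus and linear algebra, we use only the existence and uniqueness of solutions to an Ordinary Differential Equation (ODE) with a Lipschitz right-hand side.

Section~\ref{sec:back} describes earlier arguments and sets up the LCA. The theorems are stated in Section~\ref{sec:main}, along with a more general proposition that comes out of the new proof. Section~\ref{sec:cs} evaluates the gain for CS matrices. The two appendices contain the complete proofs.

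\section{Background and Related work}
\label{sec:back}

We first outline the known proofs and identify the ideas that we borrow. We then collect the definitions.

\subsection{Existing analyses}
\label{ssec:existing}

\subsubsection{Switching-time arguments}
The proof in~\cite{brr13} treats the LCA as a switched linear system and has four stages. The ODE is solved with matrix exponentials between consecutive switches. A first lemma bounds the distance from $\adag$ to the equilibrium of each linear piece. A second lemma transfers that bound to the trajectory. Each theorem is then obtained by an induction on the switching times with two simultaneous hypotheses. From this proof we keep the idea of comparing the norm of the $q$ largest states with $\lambda\sqrt q$, and the estimate of the input received by a node outside the support of $\adag$.

The same authors later extended the bound on the number of active nodes to time-varying signals~\cite[Th.~2]{brr15}. Theirs is the simplest earlier proof of that bound known to us. It replaces the two lemmas by a differential inequality for the error, but it retains the error estimate and the induction on the switching times. We use an inequality of this type for the support theorem only.

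\subsubsection{Discrete-time algorithms}
Sparsity along the whole path is also known for iterative soft-thresholding; see Xiao and Zhang~\cite{xiao} and~\cite[Th.~1]{brr15}. The latter result is the closest relative of our Proposition~\ref{prop:size}. For a unit step size and a static signal, its condition on the threshold reads
\[
(1+\delta)\eltwo{\adag}+\sqrt{1+\delta}\eltwo{\epsilon}\le(1-\delta)\lambda\sqrt q ,
\]
where $\epsilon$ is the noise and $\delta$ is a restricted isometry constant. This condition reflects the estimate $\eltwo{a}\le\lambda\sqrt q$, which we also use and do not claim as new. For an $S$-sparse signal, the discrete result needs $\delta$ to be of order $S+2q$, because the support may change completely in one step. Our argument involves a single set of $q$ columns.

\subsubsection{Invariant sets and oracle dynamics}
Showing that a trajectory stays in a set by examining the vector field on the boundary is a classical method that goes back to Nagumo~\cite{nagumo}. Solving a problem on the true support, and checking afterwards that the other coordinates stay below threshold, is standard in the study of \eqref{eq:l1}~\cite{fuchs,wainwright}. Osher et al.~\cite{osher} apply this device to inverse scale space flows under the name of \emph{oracle dynamics}. We use both methods, but invoke no theorem from these works.

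\subsection{The Locally Competitive Algorithm}

\subsubsection{Dynamics}
Fix a threshold $\lambda>0$. The states $u(t)\in\R^N$ and the outputs $a(t)\in\R^N$ obey
\begin{equation}
\tau\dot u=-u+a-\Phi^T\Phi a+\Phi^Ty,\qquad a=T_\lambda(u),
\label{eq:dyn}
\end{equation}
where $T_\lambda(x)=\operatorname{sign}(x)\max\{\abs{x}-\lambda,0\}$ acts on each entry. Rescaling time does not alter the sets of nodes that become active, so we set $\tau=1$ in the proofs. The right-hand side of \eqref{eq:dyn} is globally Lipschitz in $u$. Each initial state therefore determines a unique solution, which is continuously differentiable on $[0,\infty)$.

\subsubsection{Notations}
Node $j$ is \emph{active} when $\abs{u_j}>\lambda$, and $\G(t)$ is the set of nodes active at time $t$. It coincides with the support of $a(t)$. For a set $J$ of nodes, $x_J$ and $\Phi_J$ are obtained from $x$ and $\Phi$ by zeroing the entries and the columns outside $J$.

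\begin{definition}
Let $0<\delta<1$. The Restricted Isometry Property (RIP) with parameters $(k,\delta)$ is the requirement that
\begin{equation}
(1-\delta)\eltwo{x}^2\le\eltwo{\Phi x}^2\le(1+\delta)\eltwo{x}^2
\label{eq:rip}
\end{equation}
whenever $x$ has at most $k$ non-zero entries.
\end{definition}

In other words, the Gram matrix of any $k$ or fewer columns has its eigenvalues in $[1-\delta,1+\delta]$. Hence, if $\abs{J}\le k$, $x$ is supported on $J$, and $w\in\R^M$, then
\begin{align}
\eltwo{(x-\Phi^T\Phi x)_J}&\le\delta\eltwo{x}, \label{eq:rip1}\\
\eltwo{\Phi_J^Tw}&\le\sqrt{1+\delta}\eltwo{w}. \label{eq:rip2}
\end{align}

\subsubsection{Convergence speed}
The interest in the active set comes from the following earlier result, which~\cite{brr13} quotes from~\cite[Th.~3]{brr12}. We recall it as motivation only, and none of our proofs uses it.

\begin{theorem}
\label{th:rate}
Let $u(t)$ converge to a fixed point $u^*$ with active set $\G_*$. Suppose that, for some $d\in(0,1)$, \eqref{eq:rip} holds with $\delta=d$ for every $x$ supported on one of the sets $\G(t)\cup\G_*$, $t\ge0$. Then there is a constant $K$ such that $\eltwo{u(t)-u^*}\le Ke^{-(1-d)t/\tau}$ for all $t\ge0$.
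\end{theorem}

\section{Bounds on the LCA Active Set}
\label{sec:main}

We now state the two theorems of~\cite{brr13}, under the numbers they carry there. The measurements are $y=\Phi\adag+\epsilon$, where $\adag$ has a support $\Gd$ of size $S$ and the noise $\epsilon\in\R^M$ is arbitrary. As in~\cite{brr13}, let $\alpha=(1+\delta)(1-\delta)^{-2}$ and
\[
C_\delta(S)=\alpha\left(\eltwo{\adag}+\sqrt{1-\delta}\eltwo{\epsilon}+\lambda\sqrt S\right).
\]

The first theorem rules out any activity outside $\Gd$.

\begin{theorem}
\label{th:opt}
Let $\Phi$ have the RIP with parameters $(S+1,\delta)$, and let $\G(0)\subset\Gd$. Suppose that
\begin{equation}
\eltwo{\adag-a(0)}\le C_\delta(S)
\label{eq:init1}
\end{equation}
and that
\begin{multline}
\bigl(1-\alpha\delta\sqrt S\bigr)\lambda\ge\alpha\delta\left(\eltwo{\adag}+\sqrt{1-\delta}\eltwo{\epsilon}\right)\\
+\elinf{\Phi_{\Gd^c}^T\epsilon}.
\label{eq:rel1}
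\end{multline}
Then $\G(t)\subset\Gd$ for every $t\ge0$.
\end{theorem}

In Appendix~\ref{app:opt}, we switch off the outputs of the nodes outside $\Gd$. We then find that these nodes never exceed the threshold, so that switching them off has changed nothing.

The second theorem lets any node become active, but limits how many are active at once.

\begin{theorem}
\label{th:size}
Let $q$ be a positive integer, and let $\Phi$ have the RIP with parameters $(S+q,\delta)$, where $\delta<1/3$. Suppose that
\begin{gather}
\eltwo{u(0)}\le\lambda\sqrt q, \label{eq:init2}\\
\lambda\ge\frac{1+\delta}{1-3\delta}\,\frac1{\sqrt q}\left(\eltwo{\adag}+\sqrt{1-\delta}\eltwo{\epsilon}\right). \label{eq:rel2}
\end{gather}
Then $\abs{\G(t)}\le q$ for every $t\ge0$.
\end{theorem}

The restrictions $q\geq1$ and $\delta<1/3$ say that the denominators in \eqref{eq:rel2} are positive, which is implicit in~\cite{brr13}.\footnote{For $\delta>1/3$, every $\lambda$ would satisfy \eqref{eq:rel2}, and the conclusion would fail for $\Phi=I$, $\epsilon=0$, $u(0)=0$, $q<S$ and small $\lambda$. For $q=0$, the hypotheses with $\sqrt q$ cleared from the denominator force $u(0)=0$ and $y=0$, and the system stays at rest.} The proof uses the hypotheses only through those of the next statement, which assumes no model for $y$.

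\begin{proposition}
\label{prop:size}
Let $1\le q\le N$, and let $\Phi$ have the RIP with parameters $(q,\delta)$. Suppose that every set $\Delta$ of $q$ nodes satisfies
\begin{equation}
\eltwo{u_\Delta(0)}\le\lambda\sqrt q,\qquad
\eltwo{\Phi_\Delta^Ty}<(1-\delta)\lambda\sqrt q .
\label{eq:weak}
\end{equation}
Then $\eltwo{u_\Delta(t)}\le\lambda\sqrt q$ for all such $\Delta$ and all $t\ge0$. In particular, $\abs{\G(t)}<q$ for all $t\ge0$.
\end{proposition}

Appendix~\ref{app:size} considers the first set of $q$ nodes whose norm is about to exceed $\lambda\sqrt q$. At that instant, the set contains every active node. The feedback it receives is thus generated inside it, and has norm at most $\delta\lambda\sqrt q$. The input contributes less than $(1-\delta)\lambda\sqrt q$. Together they cannot overcome the leak $-u_\Delta$, whose norm is $\lambda\sqrt q$.

\section{Consequences for Compressed Sensing matrices}
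\label{sec:cs}

To compare the conditions, we use the test case of~\cite{brr13}: no noise, $u(0)=0$, $\|\adag\|_2=1$, $\lambda=r/\sqrt S$ and $q=\beta S$, with $0<r<1\le\beta$.

\subsection{Restricted isometry constant}
In this case, Theorem~\ref{th:size} requires the RIP of order $(1+\beta)S$ with
\[
\delta\le\frac{r\sqrt\beta-1}{3r\sqrt\beta+1}.
\]
Since $S\le q$, the RIP of order $q$ already gives $\|\Phi_\Delta^Ty\|_2\le1+\delta$. Proposition~\ref{prop:size} therefore applies under the RIP of order $\beta S$ with
\[
\delta<\frac{r\sqrt\beta-1}{r\sqrt\beta+1}.
\]
For the values $\beta=30$ and $r=0.8$ chosen in~\cite{brr13}, the sufficient condition $\delta\le0.23$ at order $31S$ relaxes to $\delta\le0.62$ at order $30S$.

\subsection{Measurements and convergence speed}
Both conditions ask for a constant $\delta$ at an order proportional to $S$. For subgaussian matrices, the number of measurements thus remains $\mathcal O(S\log(N/S))$, as in~\cite{brr13}, and the gain is in the constant. The discussion of convergence time in~\cite{brr13} combines Theorem~\ref{th:rate} with the conclusions of Theorems~\ref{th:opt} and~\ref{th:size}, and is unaffected by the change of proof.

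\section{Conclusions}

The sparsity of the LCA trajectory can be established without solving the ODE piece by piece and without any information about its switching times. The number of active nodes stays bounded because no set of $q$ states can be the first to leave the ball of radius $\lambda\sqrt q$. The active set stays in the true support because the LCA coincides with its oracle version. These two arguments recover the main theorems of~\cite{brr13} in full, and the first one also weakens the assumptions on the matrix, the input and the initial state.

\appendices

\section{Proof of Theorem~\ref{th:opt}}
\label{app:opt}

\begin{IEEEproof}
Write $C=C_\delta(S)$. Let $v$ be the solution, with $v(0)=u(0)$, of the globally Lipschitz ODE
\begin{equation}
\dot v=-v+b-\Phi^T\Phi b+\Phi^Ty,\qquad b=\bigl(T_\lambda(v)\bigr)_{\Gd}.
\label{eq:oracle}
\end{equation}
The error $h=b-\adag$ is supported on $\Gd$ at all times. Since $\G(0)\subset\Gd$, we have $b(0)=a(0)$, so $\eltwo{h(0)}\le C$ by \eqref{eq:init1}.

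We first bound $h$. The function $b$ is locally Lipschitz, hence differentiable almost everywhere. Consider a time $t>0$ at which it is differentiable, and let $J\subset\Gd$ be its support and $z=\operatorname{sign}(v)$. For $j\in J$, we have $\dot b_j=\dot v_j$ and $v_j-b_j=\lambda z_j$. For $j\notin J$, the function $b_j$ vanishes at $t$ and, as $\lambda>0$, does not change sign nearby, so $\dot b_j=0$. Substituting $y=\Phi\adag+\epsilon$ in \eqref{eq:oracle} gives
\[
\dot h+h=\left(h-\Phi^T\Phi h+\Phi^T\epsilon-\lambda z\right)_J-\adag_{J^c}.
\]
By \eqref{eq:rip1} and \eqref{eq:rip2} on the set $\Gd\supset J$,
\begin{align*}
\|\dot h+h\|_2&\le\delta\eltwo{h}+\sqrt{1+\delta}\eltwo{\epsilon}+\lambda\sqrt S+\eltwo{\adag}\\
&\le\delta\eltwo{h}+(1-\delta)C,
\end{align*}
where the last step holds term by term, since $(1-\delta)\alpha=(1+\delta)/(1-\delta)$. Thus, almost everywhere,
\[
\frac12\frac{d}{dt}\eltwo{h}^2\le(1-\delta)\eltwo{h}\left(C-\eltwo{h}\right).
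\]
The locally Lipschitz function $\eltwo{h}^2$ is therefore non-increasing on any interval where it exceeds $C^2$. As it starts at or below $C^2$, we get $\eltwo{h(t)}\le C$ for all $t\ge0$.

Now let $j\notin\Gd$, so that $b_j=h_j=0$. By \eqref{eq:oracle}, and by \eqref{eq:rip1} on the set $\Gd\cup\{j\}$,
\begin{align*}
\abs{\dot v_j+v_j}&=\abs{(h-\Phi^T\Phi h)_j+(\Phi^T\epsilon)_j}\\
&\le\delta C+\elinf{\Phi_{\Gd^c}^T\epsilon}\le\lambda,
\end{align*}
the last inequality being a rearrangement of \eqref{eq:rel1}. Integrating the derivative of $e^tv_j(t)$ and using $\abs{v_j(0)}\le\lambda$ yields
\[
\abs{v_j(t)}\le e^{-t}\lambda+(1-e^{-t})\lambda=\lambda .
\]
Hence $b=T_\lambda(v)$ at all times, and $v$ solves \eqref{eq:dyn}. By uniqueness $u=v$, so $a=b$ is supported on $\Gd$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:size}}
\label{app:size}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:size}]
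Let $R=\lambda\sqrt q$, and suppose that the bound $\eltwo{u_\Delta(t)}\le R$ fails. Among the finitely many sets of $q$ nodes, choose a set $\Delta$ with the smallest exit time
\[
t_0=\inf\{t\ge0:\ \eltwo{u_\Delta(t)}>R\},
\]
and evaluate all quantities at $t_0$. By the initial condition and continuity, no set of $q$ nodes has norm above $R$, while $\eltwo{u_\Delta}=R$. Moreover, $\frac{d}{dt}\eltwo{u_\Delta}^2\ge0$, since the norm exceeds $R$ at times arbitrarily soon after $t_0$.

Having maximal norm, $\Delta$ consists of $q$ entries of $u$ of largest magnitude. Every $j\notin\Delta$ thus satisfies
\[
\abs{u_j}\le\min_{i\in\Delta}\abs{u_i}\le R/\sqrt q=\lambda .
\]
So $a$ is supported on $\Delta$, and $\eltwo{a}\le\eltwo{u_\Delta}=R$ because $\abs{a_i}\le\abs{u_i}$. By \eqref{eq:dyn}, \eqref{eq:rip1} and \eqref{eq:weak},
\begin{align*}
\frac12\frac{d}{dt}\eltwo{u_\Delta}^2
&=-R^2+\left\langle u_\Delta,\ (a-\Phi^T\Phi a)_\Delta+\Phi_\Delta^Ty\right\rangle\\
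&<-R^2+\delta R^2+(1-\delta)R^2=0,
\end{align*}
a contradiction. Finally, $q$ active nodes would form a set of norm greater than $R$, so $\abs{\G(t)}<q$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:size}]
We may assume $q\le N$, and it suffices to check \eqref{eq:weak}. Its first part follows from \eqref{eq:init2}. For the second, we use \eqref{eq:rip2}, the bound $\eltwo{y}\le\sqrt{1+\delta}\,\|\adag\|_2+\eltwo{\epsilon}$, and \eqref{eq:rel2}:
\begin{align*}
\eltwo{\Phi_\Delta^Ty}&\le(1+\delta)\eltwo{\adag}+\sqrt{1+\delta}\eltwo{\epsilon}\\
&\le\frac{1+\delta}{1-\delta}\left(\eltwo{\adag}+\sqrt{1-\delta}\eltwo{\epsilon}\right)\\
&\le\frac{1-3\delta}{1-\delta}\,\lambda\sqrt q<(1-\delta)\lambda\sqrt q,
\end{align*}
since $1-3\delta<(1-\delta)^2$.
\end{IEEEproof}

\begin{thebibliography}{9}

\bibitem{rozell}
C.~J. Rozell, D.~H. Johnson, R.~G. Baraniuk, and B.~A. Olshausen, ``Sparse coding via thresholding and local competition in neural circuits,'' \emph{Neural Comput.}, vol.~20, no.~10, pp. 2526--2563, 2008.

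\bibitem{brr12}
A.~Balavoine, J.~Romberg, and C.~J. Rozell, ``Convergence and rate analysis of neural networks for sparse approximation,'' \emph{IEEE Trans. Neural Netw. Learn. Syst.}, vol.~23, no.~9, pp. 1377--1389, 2012.

\bibitem{brr13}
A.~Balavoine, C.~J. Rozell, and J.~Romberg, ``Convergence speed of a dynamical system for sparse recovery,'' arXiv:1301.1272, 2013.

\bibitem{brr15}
A.~Balavoine, C.~J. Rozell, and J.~Romberg, ``Discrete and continuous-time soft-thresholding with dynamic inputs,'' arXiv:1405.1361, 2014.

\bibitem{xiao}
L.~Xiao and T.~Zhang, ``A proximal-gradient homotopy method for the sparse least-squares problem,'' arXiv:1203.3002, 2012.

\bibitem{nagumo}
M.~Nagumo, ``\"Uber die Lage der Integralkurven gew\"ohnlicher Differentialgleichungen,'' \emph{Proc. Phys.-Math. Soc. Japan}, vol.~24, pp. 551--559, 1942.

\bibitem{fuchs}
J.-J. Fuchs, ``On sparse representations in arbitrary redundant bases,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~6, pp. 1341--1344, 2004.

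\bibitem{wainwright}
M.~J. Wainwright, ``Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso),'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~5, pp. 2183--2202, 2009.

\bibitem{osher}
S.~Osher, F.~Ruan, J.~Xiong, Y.~Yao, and W.~Yin, ``Sparse recovery via differential inclusions,'' arXiv:1406.7728, 2014.

\end{thebibliography}

\end{document}
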